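\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\osc}{osc}

\title{A Sharp Threshold for Square-Root Staffing\\ with Heterogeneous Strategic Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When servers are people who value idle time, the rule that routes customers also determines how much it pays to work fast. B\"uke, dos Reis and Platonov showed, under hypotheses on the routing policy, that square-root staffing drives heterogeneous strategic servers towards their maximum rates if the utility of idleness satisfies $xu'(x)\to\infty$ as $x\downarrow0$. We find the exact threshold over all non-idling routing policies, and it lies at the iterated logarithm. For safety staffing of order $n^\alpha$, $1/2\le\alpha<1$, the deciding comparison is between $x\log(1/x)u'(x)$ and an explicit constant. Above this constant, a single random ranking policy makes every server work at exactly her maximum rate in every large enough finite system. Below it, no policy achieves full effort, even asymptotically.

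We also identify the best mean service rate attainable below the threshold, and the asymptotically optimal cost over all routing policies and all staffing levels that cover the offered load. Strategic behavior is asymptotically costless if and only if $u$ is unbounded below, and every exponent in $[1/2,1]$ is the optimal staffing exponent for some utility function.
\end{abstract}

{\footnotesize\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Large call centers are commonly staffed by the square-root rule, which adds to the offered load a safety margin proportional to its square root \cite{HW81,GMR02}. The rule keeps agents busy almost all the time. This causes a difficulty when agents choose their own speed and are rewarded for speed only through idle time: a system with little idleness has little to offer them.

Gopalakrishnan, Doroudi, Ward and Wierman \cite{GDWW16} made the difficulty precise. For identical servers whose utility is linear in idleness, and for routing based on idle times, they showed that safety staffing must be proportional to the load. B\"uke, dos Reis and Platonov \cite{BdRP} allowed individual abilities and preferences and a concave utility of idleness $u$, and found that the conclusion depends on the behavior of $u$ near zero.

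Their main result on staffing, \cite[Theorem 6.2]{BdRP}, concerns safety staffing of order $n^\alpha$, where $n$ is the size of the system. It assumes that the idleness of a server with rate $\mu$, multiplied by $n^{1-\alpha}$, converges uniformly to a smooth function of $\mu$. For $\alpha<1$, best responses then converge to the minimum rates if $xu'(x)\to0$ as $x\downarrow0$. They converge to the maximum rates if $xu'(x)\to\infty$ and the limit function is strictly increasing and concave. The logarithm falls under neither case. The same paper leaves open the optimal choice of routing policy, and whether its mean-field equilibria describe those of finite systems.

Under that convergence hypothesis, a server who slows down loses a bounded factor of her idleness. Our starting point is that a routing policy can impose a far larger loss. Average idleness is of order $n^{\alpha-1}$, but a server who is always called first is idle for a fraction of time of order $1/n$. The utility at the operator's disposal is therefore
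\[
u(n^{\alpha-1})-u(n^{-1}).
\]
We show that all of this budget can be used, and that no policy can use more. For $u(x)=-\kappa\log\log(e/x)$ it converges to $\kappa\log(1/(1-\alpha))$, which places the threshold at the iterated logarithm.

\subsection{Our Contributions}

We keep the model of \cite{BdRP}. Every equilibrium in this paper is an exact equilibrium of a system with finitely many servers.

\subsubsection*{Technical Contributions}
\begin{enumerate}
\item \emph{Individual Idleness under Random Ranking.} We study policies that call servers in the order of random, rate-dependent scores. Proposition~\ref{prop:ranking} bounds the idleness of a single server uniformly over the rate distribution of her colleagues. No convergence hypothesis or interchange of limits is needed.
\item \emph{Exact Allocation of Idleness.} Propositions~\ref{prop:exact} and~\ref{prop:exact1} show that a two-class lottery delivers a prescribed utility of idleness at every service rate, up to an additive constant. They hold in finite systems and cover $1/2\le\alpha\le1$.
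\end{enumerate}

\subsubsection*{Practical Contributions and Managerial Insights}
\begin{enumerate}
\item \emph{The Threshold for Full Effort.} Theorem~\ref{thm:main} replaces the condition $xu'(x)\to\infty$ by
\[
\liminf_{x\downarrow0}x\log(1/x)u'(x)>\kappa_\alpha,
\]
and shows that the constant $\kappa_\alpha$ cannot be lowered by any policy. Best responses equal the maximum rates for all large $n$, and the policy is explicit.
\item \emph{The Best Attainable Effort.} Theorem~\ref{thm:rate} gives the limit of the largest equilibrium mean service rate, below, at and above the threshold.
\item \emph{Jointly Optimal Staffing and Routing.} Theorem~\ref{thm:cost} gives the optimal cost to first order for every $u$. It also gives the optimal staffing exponent whenever $x\log(1/x)u'(x)$ has a limit.
\end{enumerate}

\subsection{Notation}

Random parameters carry a tilde, $\II(\cdot)$ is an indicator, and $x^+=\max\{x,0\}$. For a bounded function $w$ we put $\osc w=\sup w-\inf w$. The lower right Dini derivative is $\partial_+f(x)=\liminf_{h\downarrow0}(f(x+h)-f(x))/h$. We abbreviate upper semicontinuous to u.s.c. The letters $C$ and $\delta$ denote positive constants that may change from line to line. They depend only on the model primitives and on the quantities fixed at the start of the statement concerned. The same holds for the threshold implicit in ``for large $n$''.

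\section{Literature on Strategic Servers and Ranked Routing}

The game in which servers trade idleness against effort was introduced in \cite{GDWW16}. That paper also shows, for two servers, that slowest-server-first routing has no symmetric equilibrium and that a softened version of it can outperform random routing. Our exponential ranking policy is another such softening. Existence of equilibria is studied in \cite{ARS21}, payments in \cite{ZW19}, and finite buffers in \cite{ZGW25}. The closest work to ours is \cite{BdRP}, which builds on the analysis of queues with random service rates in \cite{Atar08,BQ23}. It also shows which limiting allocations of idleness weighted random routing can attain when $\alpha=1$. That measure-valued approach has recently been extended to load balancing with non-strategic servers \cite{BMT26}. We know of no earlier improvement of \cite[Theorem 6.2]{BdRP}, and of no earlier optimization over all routing policies in this model.

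Several of our tools are classical. Overflow streams, the reduction to a loss system and monotone couplings are standard for queues with ordered servers \cite{Cooper76,PS86,SY87}, and we claim no novelty for Lemma~\ref{lem:order}. Rewarding agents by a noisy ranking is the idea of a rank-order tournament \cite{LR81}. In the theory of moral hazard, Mirrlees \cite{Mir99} observed that utility unbounded below can bring the first-best outcome within reach; part 2 of Theorem~\ref{thm:cost} is in that spirit. Prescribing the expected allocation of one agent as a function of her own action parallels the implementation of reduced-form auctions \cite{Border91}.

\section{The Many-Server Model with Strategic Servers}\label{sec:model}

Customers arrive at the $n$th system as a Poisson process of rate $\lambda^n$, where $\lambda^n/n\to\bar\lambda\in(0,\infty)$. There are $N$ exponential servers, with rates in $\SSS=[\mu_{\min},\mu_{\max}]\subset(0,\infty)$, and one first-come-first-served queue. Each waiting customer abandons at rate $\gamma>0$.

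Server $k$ privately knows her type $(\tilde a_k,\tilde\ell_k,\tilde m_k)$. She may choose any rate $\mu\in[\tilde\ell_k,\tilde m_k]\subset\SSS$, at an effort cost $\tilde a_kc(\mu)$. We write $F_m$ for the law of $\tilde m_k$ and $\bar m$ for its mean. The following assumption is in force throughout.

\begin{assumption}
The types are i.i.d., their law does not depend on $n$, and $0<a_{\min}\le\tilde a_k\le a_{\max}<\infty$. The function $c$ is continuously differentiable on $\SSS$, with $c'\ge c_{\min}>0$. The utility of idleness $u:(0,1]\to\RR$ is concave, strictly increasing and continuously differentiable.
\end{assumption}

No server can save more effort cost by slowing down than
\[
D^*:=a_{\max}\big(c(\mu_{\max})-c(\mu_{\min})\big).
\]
For our sharpness statements we need this bound to be tight.

\begin{assumption}\label{asm:tight}
We have $\mu_{\min}<\mu_{\max}$, and $(a_{\max},\mu_{\min},\mu_{\max})$ lies in the support of the type distribution.
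\end{assumption}

With the bounds chosen as tightly as possible, this holds if all servers have the same nondegenerate range of rates. It also holds if the three coordinates of the type are independent and $\mu_{\min}<\mu_{\max}$. We use it only where we say so.

\subsection{Routing Policies}

As in \cite{BdRP}, the operator observes the rates $\vec\mu=(\mu_1,\dots,\mu_N)$, treats servers symmetrically, and never leaves a server idle while a customer waits. A \emph{routing policy} $\pi$ specifies the probability $\pi(k|S,\vec\mu)$ that an arrival who finds the set $S\neq\emptyset$ of idle servers is sent to $k\in S$. It is Borel in $\vec\mu$, invariant under relabeling of the servers, and may depend on $n$. Given $\vec\mu$, the idle set and the queue length $Q$ form an irreducible, positive recurrent Markov chain. We always consider it in steady state, with $I_k$ the indicator that server $k$ is idle and $I=\sum_kI_k$.

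This class also accounts for symmetric rules that use the past or an initial randomization, provided they have a stationary regime. Let $\pi(k|S,\vec\mu)$ be the stationary conditional probability that such a rule selects $k$, given $S$ and $\vec\mu$. Equating the flows into and out of each state shows that the stationary law of $(S,Q)$ given $\vec\mu$ solves the balance equations of $\pi$, so the two laws coincide. This is the usual reduction to memoryless rules; cf.\ \cite{DS66}.

\subsection{Equilibria and the Operator's Problem}

Suppose that the rates of servers $2,\dots,N$ are i.i.d.\ with law $F$ on $\SSS$ and mean $\bar\mu_F$. For every $\mu\in\SSS$, let
\[
p(\mu)=p^n(\mu;N,\pi,F)>0
\]
be the expected value of $I_1$ when server 1 works at rate $\mu$. Her utility is $u(p(\mu))-\tilde a_1c(\mu)$. The function $p$ includes her own effect on the system.

\begin{definition}
A random rate $\tilde\mu$, defined jointly with a type $(\tilde a,\tilde\ell,\tilde m)$, is a \emph{best response to} $w:\SSS\to\RR$ if it almost surely maximizes $w(\mu)-\tilde ac(\mu)$ over $[\tilde\ell,\tilde m]$. The law $F$ is an \emph{equilibrium} for $(N,\pi)$ if it is the law of a best response to $u\circ p$. The triple $(N,\pi,F)$ is \emph{feasible} if, in addition, the spare capacity $s:=N\bar\mu_F-\lambda^n$ is nonnegative.
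\end{definition}

The staffing rule of \cite{BdRP}, rounded to an integer, is
\begin{equation}\label{eq:staff}
N^n_\alpha(F)=\Big\lceil\frac{\lambda^n}{\bar\mu_F}+\beta\Big(\frac{\lambda^n}{\bar\mu_F}\Big)^\alpha\Big\rceil,\qquad \beta>0,\quad 1/2\le\alpha\le1.
\end{equation}
It gives $\delta n\le N\le Cn$ and $\delta n^\alpha\le s\le Cn^\alpha$, uniformly in $F$. By Little's law, linear staffing, waiting and abandonment costs add up to
\[
C_O^n(N,\pi,F)=c_SN+c_Q\EE[Q],
\]
and we assume $c_S,c_Q>0$. Every equilibrium has $\bar\mu_F\le\bar m$. Hence every feasible triple costs at least $c_S\lambda^n/\bar m$, which we call the \emph{first-best cost}.

\section{Stationary Bounds for Arbitrary Routing Policies}\label{sec:bounds}

In this section we determine how much and how little idleness a policy can give. We begin with deterministic rates.

\begin{lemma}\label{lem:fixed}
Consider any routing policy, any arrival rate $\lambda$, and any rates $\mu_1,\dots,\mu_N\in\SSS$ with sum $\Sigma$.
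\begin{enumerate}
\item $\sum_k\mu_k\EE[I_k]=\Sigma-\lambda+\gamma\EE[Q]$.
\item $\mu_{\min}\EE[I]^2\le(\Sigma-\lambda)\EE[I]+\lambda$ and $\gamma\EE[Q]^2\le(\lambda-\Sigma)\EE[Q]+\lambda$. The first inequality also holds in the loss system, where arrivals who find no idle server are rejected.
\item $\EE[I_k]\ge\mu_k\PP(Q=0)/(\lambda+\mu_k)$.
\item For each $b>0$ there are $\delta,\lambda_0>0$, depending only on $b$, $\gamma$ and $\SSS$, such that $\lambda\ge\lambda_0$ and $\Sigma\ge\lambda-b\sqrt\lambda$ imply $\PP(Q=0)\ge\PP(I\ge\sqrt\lambda)\ge\delta$.
\item If $\Sigma>\lambda$, then $\PP(Q>0)\le\lambda\mu_{\max}/(\Sigma-\lambda)^2$.
\end{enumerate}
\end{lemma}

Averaging over the rates gives a floor for the idleness of every server and a ceiling for the idleness of a typical one.

\begin{proposition}\label{prop:universal}
Fix $B>0$. For large $n$, every $(N,\pi,F)$ with $s\ge0$ and $N\le Bn$ satisfies
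\[
\inf_{\mu\in\SSS}p(\mu)\ge\frac\delta n,\qquad
\int p\,dF\le C\,\frac{s+\sqrt n}{n},\qquad
\delta\sqrt n-s\le\gamma\EE[Q]\le C\sqrt n .
\]
\end{proposition}

For $1/2\le\alpha<1$ we therefore define the \emph{incentive budget}
\begin{equation}\label{eq:budget}
D_\alpha:=\lim_{x\downarrow0}\big[u(x^{1-\alpha})-u(x)\big]\in[0,\infty],
\end{equation}
whenever the limit exists. If $x\log(1/x)u'(x)\to\kappa\in[0,\infty]$, integration gives $D_\alpha=\kappa\log(1/(1-\alpha))$. The next lemma shows that the constants in Proposition~\ref{prop:universal} do not affect the budget.

\begin{lemma}\label{lem:budget}
If $D_\alpha$ exists, then $u(bx^{1-\alpha})-u(b'x)\to D_\alpha$ as $x\downarrow0$, for all $b,b'>0$.
\end{lemma}

\section{Random Ranking Policies}\label{sec:ranking}

We now introduce policies that use the whole range of idleness allowed by Proposition~\ref{prop:universal}.

\begin{definition}
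Let $(G_\mu)_{\mu\in\SSS}$ be a Borel family of atomless laws on $(0,\infty)$. Under the associated \emph{ranking policy}, each server $k$ initially draws an independent score $Z_k$ from $G_{\mu_k}$. Every arrival is sent to the idle server with the lowest score.
\end{definition}

The initial draw is a convenience. By the reduction in Section~\ref{sec:model}, a policy without persistent scores gives the same expected idleness to every server. Given the scores, servers are called in a fixed order, and the following facts apply.

\begin{lemma}\label{lem:order}
Fix the rates and the order, and let $\phi_k$ be the probability that server $k$ is idle in the corresponding loss system.
\begin{enumerate}
\item $\EE[I_k]=\PP(Q=0)\,\phi_k$.
\item $\phi_k=\EE[1-e^{-\mu_kT_k}]$, where the law of $T_k\ge0$ does not depend on $\mu_k$.
\item $\EE[I_k]$ is continuous in $\vec\mu$ and nondecreasing in $\mu_k$.
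\end{enumerate}
\end{lemma}

Let $G=\int G_\mu F(d\mu)$ be the law of a typical score, and let $\bar G(z)=G((z,\infty))$. Write $\Pi(z,\mu)$ for the expected idleness of server 1 when her score is $z$ and her rate is $\mu$, so that
\[
p(\mu)=\int\Pi(z,\mu)\,G_\mu(dz).
\]
The next proposition is our main estimate. It shows that the highest scores receive a fixed share of all idleness and that low scores receive very little, whatever the server's own rate.

\begin{proposition}\label{prop:ranking}
Fix $1/2\le\alpha<1$ and $\beta>0$, and put $\epsilon_n=n^{\alpha-1}$. There are constants $K,C_1\ge1\ge\delta_1>0$ with the following property. For large $n$, every $F$, every ranking policy with $N=N^n_\alpha(F)$, every $\mu\in\SSS$ and every $z\ge0$ with $\bar G(z)\ge K\epsilon_n$,
\begin{equation}\label{eq:key}
\int_0^z\Pi(x,\mu)\,G(dx)\le\frac{C_1}{n\bar G(z)}
\qquad\text{and}\qquad
\int_z^\infty\Pi(x,\mu)\,G(dx)\ge\delta_1\epsilon_n.
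\end{equation}
\end{proposition}

\subsection{Exponential Ranking}

Under \emph{exponential ranking}, $G_\mu$ is the exponential law with rate $\theta(\mu)$. If $\theta$ is decreasing, faster servers tend to be called later. The proof of the next result shows that $p(\mu)$ is of order $e^{-\theta(\mu)z_0}$, with $z_0$ of order $\log n$. A server's speed thus determines the power of $n$ in her idleness.

\begin{proposition}\label{prop:exp}
Fix $1/2\le\alpha<1$, $\beta>0$ and a continuously differentiable, nonincreasing $\theta:\SSS\to[1,\rho]$, where $\rho<1/(1-\alpha)$. For large $n$ and every $F$, under exponential ranking with $N=N^n_\alpha(F)$, the function $p$ is continuous, $p\le Cn^{-(1-\alpha)/\rho}$, and
\[
\partial_+p(\mu)\ge-\frac{\theta'(\mu)}{\theta(\mu)}\,p(\mu)\Big(\log\frac1{p(\mu)}-C\Big),\qquad\mu_{\min}\le\mu<\mu_{\max}.
\]
\end{proposition}

\subsection{Lotteries and Exact Allocation of Idleness}

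For Borel $q:\SSS\to[0,1]$, the \emph{$q$-lottery} is the following ranking policy. A server with rate $\mu$ draws her score uniformly from $(1,2)$ with probability $q(\mu)$, and uniformly from $(0,1)$ otherwise. Lotteries can deliver any reward schedule that fits strictly within the budget.

\begin{proposition}\label{prop:exact}
Fix $1/2\le\alpha<1$ and $\beta>0$. Suppose that $D_\alpha$ exists, and fix $D$ with $D=0$ or $0<D<D_\alpha$. For large $n$, every $F$ and every Borel $w:\SSS\to\RR$ with $\osc w\le D$, there is a lottery with $N=N^n_\alpha(F)$ under which $u\circ p-w$ is constant on $\SSS$.
\end{proposition}

Taking $u=\log$ shows that, for large $n$, individual idleness can be made exactly proportional to any Borel function of the rate that is bounded away from zero and infinity. The counterpart for $\alpha=1$ is as follows.

\begin{proposition}\label{prop:exact1}
Fix $F$ and a Borel function $p^*$ from $\SSS$ to a compact subset of $(0,1)$. Put $v=\int\mu(1-p^*(\mu))F(d\mu)$ and $N=\lceil\lambda^n/v\rceil$. For large $n$ there is a lottery under which $u\circ p-u\circ p^*$ is constant on $\SSS$.
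\end{proposition}

\section{Optimal Incentives for Strategic Servers}\label{sec:strategic}

We now apply these estimates to the game. We first determine when full effort can be obtained, then how much effort can be obtained otherwise, and finally the optimal cost.

\subsection{The Threshold for Full Effort}

\begin{theorem}\label{thm:main}
Let $1/2\le\alpha<1$ and $\beta>0$, and put
\[
\kappa_\alpha:=\frac{D^*}{\log\big(1/(1-\alpha)\big)}.
\]
\begin{enumerate}
\item Suppose that $\liminf_{x\downarrow0}x\log(1/x)u'(x)>\kappa>\kappa_\alpha$. Let $\pi$ be exponential ranking with
\[
\theta(\mu)=\exp\big(a_{\max}(c(\mu_{\max})-c(\mu))/\kappa\big).
\]
There is an $n_0$ such that, for all $n\ge n_0$ and every $F$, with $N=N^n_\alpha(F)$, the utility of every server is strictly increasing in her rate. Consequently $F=F_m$ is the unique law that is an equilibrium for $(N^n_\alpha(F),\pi)$, and its cost is $c_S\lambda^n/\bar m+O(n^\alpha)$.
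\item Suppose that $\limsup_{x\downarrow0}x\log(1/x)u'(x)<\kappa_\alpha$ and that Assumption~\ref{asm:tight} holds. There is an $\eta>0$ such that every sequence of feasible triples $(N^n,\pi^n,F^n)$ with spare capacity $O(n^\alpha)$ satisfies $\limsup_n\bar\mu_{F^n}\le\bar m-\eta$.
\end{enumerate}
\end{theorem}

For square-root staffing the threshold is $D^*/\log2$. The policy in part 1 does not depend on $n$, $\beta$ or $F$, and it uses the type distribution only through its bounds.

The hypothesis of part 1 holds whenever $xu'(x)\to\infty$, which is the case of \cite[Theorem 6.2, part 3]{BdRP}. It also holds for $u=\log$. It even holds for functions such as $-\sqrt{\log(1/x)}$ (near zero), for which $xu'(x)\to0$ and the policies considered in that theorem induce minimum effort. There is no conflict: under exponential ranking the ratio of the idleness at two different rates is unbounded in $n$, so the policy falls outside the hypotheses of \cite{BdRP}.

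\subsection{The Best Equilibrium Service Rate}

Below the threshold, the operator must decide how to spend a limited budget on servers whose types she does not know. For bounded u.s.c.\ $w:\SSS\to\RR$, let $\tilde\mu^w$ be the largest maximizer of $w-\tilde ac$ on $[\tilde\ell,\tilde m]$. Define
\begin{equation}\label{eq:M}
M(D):=\sup\big\{\EE[\tilde\mu^w]:\ w\text{ u.s.c.},\ \osc w\le D\big\},\qquad M(\infty):=\bar m.
\end{equation}
This is a static problem with a single agent, and it involves neither the queue nor $u$.

\begin{lemma}\label{lem:M}
The function $M$ is continuous and nondecreasing, $M(0)=\EE[\tilde\ell]$, and $M(D)=\bar m$ for $D\ge D^*$. Under Assumption~\ref{asm:tight}, $M(D)<\bar m$ for $D<D^*$.
\end{lemma}

\begin{theorem}\label{thm:rate}
Let $1/2\le\alpha<1$ and $\beta>0$, and suppose that $D_\alpha$ exists. Let $\bar\mu^{*,n}$ be the supremum of $\bar\mu_F$ over all $\pi$ and $F$ such that $F$ is an equilibrium for $(N^n_\alpha(F),\pi)$. Then
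\[
\lim_{n\to\infty}\bar\mu^{*,n}=M(D_\alpha).
\]
In particular, under Assumption~\ref{asm:tight}, full effort is asymptotically attainable if and only if $D_\alpha\ge D^*$.
\end{theorem}

This settles the boundary case $x\log(1/x)u'(x)\to\kappa_\alpha$, where $D_\alpha=D^*$. At the other extreme, a bounded $u$ has $D_\alpha=0$, and then no policy lifts the limiting mean rate above $\EE[\tilde\ell]$.

\subsection{The Optimal Cost and Staffing Regime}

Let $C^{*,n}$ be the infimum of $C^n_O$ over all feasible triples. The excess
\[
\Gamma^n:=C^{*,n}-c_S\lambda^n/\bar m
\]
is its distance from the first-best cost. A server with rate $\mu$ and idleness $p$ completes $\mu(1-p)$ jobs per unit time. This suggests a second static problem,
\begin{equation}\label{eq:V}
V:=\sup\big\{\EE[\tilde\mu(1-p(\tilde\mu))]:\ p:\SSS\to(0,1]\text{ Borel},\ \tilde\mu\text{ a best response to }u\circ p\big\}.
\end{equation}
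Small constant functions $p$ give $V\ge\EE[\tilde\ell]>0$, and clearly $V\le\bar m$.

\begin{theorem}\label{thm:cost}
\begin{enumerate}
\item $C^{*,n}/\lambda^n\to c_S/V$ as $n\to\infty$.
\item Under Assumption~\ref{asm:tight}, $\Gamma^n=o(n)$ if and only if $u(0+)=-\infty$.
\item Under Assumption~\ref{asm:tight}, if $x\log(1/x)u'(x)\to\kappa\in[0,\infty]$ as $x\downarrow0$, then
\[
\Gamma^n=n^{\alpha^*+o(1)},\qquad\alpha^*=\max\big\{1/2,\ 1-e^{-D^*/\kappa}\big\},
\]
with $\alpha^*=1$ when $\kappa=0$. If $\kappa>D^*/\log2$, then $\Gamma^n=\Theta(\sqrt n)$.
\end{enumerate}
\end{theorem}

The proof of part 1 shows that lotteries suffice to attain the limit. Part 3 shows that each regime strictly between square-root and linear safety staffing is the optimal one for some utility function.

\subsection{Examples}

Table~\ref{tab} compares our conclusions with those of \cite{BdRP}.

\begin{table}[ht]
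\centering
\caption{Limiting rates under the hypotheses of \cite[Theorem 6.2]{BdRP} with $\alpha<1$, and the excess cost under optimal routing and staffing, given Assumption~\ref{asm:tight}.}\label{tab}
\medskip
\begin{tabular}{lll}\hline
$u(x)$ near zero & Rates in \cite{BdRP} & $\Gamma^n$\\\hline
$-x^{-b}$, $b>0$ & maximum & $\Theta(\sqrt n)$\\
$\log x$ & not covered & $\Theta(\sqrt n)$\\
$-(\log(1/x))^{b}$, $0<b<1$ & minimum & $\Theta(\sqrt n)$\\
$-\kappa\log\log(e/x)$ & minimum & $n^{\alpha^*+o(1)}$\\
$-\log\log\log(1/x)$ & minimum & $o(n)$ and $n^{1-o(1)}$\\
$x^b$, $0<b\le1$ & minimum & $\Theta(n)$\\\hline
\end{tabular}
\end{table}

Routing matters to first order for bounded utilities too. Take identical servers with $\tilde a=1$, rates in $[0.01,1]$, $u(x)=x$ and $c(\mu)=\mu$. Every best response satisfies $p(\tilde\mu)\ge\tilde\mu-0.01$, and step functions $p$ come arbitrarily close to equality. Hence $V=\max_\mu\mu(1.01-\mu)\approx0.255$.

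Under uniformly random routing, the limiting first-order condition of \cite[Section 6.2]{BdRP} reads $p(1-p)=\mu$. The throughput per server is then at most $\max_pp(1-p)^2=4/27\approx0.148$. Optimal routing needs about $42\%$ fewer servers.

\section{Concluding Remarks}

The effort that an operator can obtain through routing is governed by the difference in utility between average idleness and the least idleness a non-idling policy can impose. Random ranking makes this whole difference available. As a result, square-root staffing is optimal for utilities far less singular than was previously known.

The results have three limitations. First, we have not estimated how large $n$ must be, and near the threshold it may have to be very large. Second, uniqueness in Theorem~\ref{thm:main} uses the convention of \cite{BdRP} that staffing follows the rate distribution. If the head count is frozen at $N^n_\alpha(F_m)$, full effort remains an equilibrium, but we do not exclude others in which the system is overloaded. Third, the lotteries behind Theorems~\ref{thm:rate} and~\ref{thm:cost} come from a fixed point argument and may admit further equilibria. Explicit policies for those two theorems, and staffing below the offered load, are natural subjects for further work.

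\appendix
\section{Proofs for Theorems}

We write $\lambda=\lambda^n$ and $\epsilon=\epsilon_n$. When the rates are random, $\Sigma=\sum_k\tilde\mu_k$ and $\Sigma'=\Sigma-\tilde\mu_1$.

\subsection{Proofs for Results Presented in Section~\ref{sec:bounds}}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Put $x_i=\PP(I=i,Q=0)$ and $y_i=\PP(I=0,Q=i)$, so that $x_0=y_0$. Equating the flows between consecutive values of the number of customers gives, for $i\ge0$,
\begin{equation}\label{eq:cuts}
(\Sigma-i\mu_{\max})x_i\le\lambda x_{i+1}\le(\Sigma-i\mu_{\min})x_i,
\qquad
\lambda y_i=(\Sigma+(i+1)\gamma)y_{i+1}.
\end{equation}
In particular $Q$ has moments of all orders. The inequalities also hold in the loss system.

Part 1 equates the arrival rate with the mean departure rate $\sum_k\mu_k(1-\EE[I_k])+\gamma\EE[Q]$.

For part 2, multiply the upper bound in \eqref{eq:cuts} by $i$ and the equality by $i+1$, and sum over $i$. This gives
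\[
\lambda(\EE[I]-1)\le\Sigma\,\EE[I]-\mu_{\min}\EE[I^2],\qquad
\Sigma\,\EE[Q]+\gamma\EE[Q^2]\le\lambda(\EE[Q]+1),
\]
and Jensen's inequality yields the claim.

For part 3, server $k$ becomes idle at rate $\mu_k(\PP(Q=0)-\EE[I_k])$ and becomes busy at rate at most $\lambda\EE[I_k]$. These two rates are equal.

For part 4, let $j=\lceil\sqrt\lambda\rceil$ and $x^*=\max_{i\le j}x_i$. By \eqref{eq:cuts}, $x_{i+1}\ge(1-C/\sqrt\lambda)x_i$ for $i\le2j$. For large $\lambda$ we get $x_{i'}\ge\delta x_i$ whenever $i\le i'\le2j$, and so $\PP(I\ge j)\ge\delta jx^*$. The ratio $y_{i+1}/y_i$ is always at most $(1-b/\sqrt\lambda)^{-1}$, and it is at most $(1+1/\sqrt\lambda)^{-1}$ once $i\gamma\ge(b+1)\sqrt\lambda$. Hence $\PP(Q>0)\le Cjx_0$. It follows that
\[
\PP(I<j)\le jx^*+Cjx_0\le C\,\PP(I\ge j),
\]
which bounds $\PP(I\ge j)$ from below. Also, $I\ge j$ implies $Q=0$.

For part 5, put $d=\Sigma-\lambda$. We have $x_i\ge x_0$ for $0\le i\le d/\mu_{\max}$, so $x_0\le\mu_{\max}/d$. Therefore $\PP(Q>0)\le x_0\sum_{i\ge1}(\lambda/\Sigma)^i=x_0\lambda/d\le\lambda\mu_{\max}/d^2$.
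\end{proof}

Solving the quadratic inequalities in part 2 gives, for fixed rates,
\begin{equation}\label{eq:solved}
\mu_{\min}\EE[I]\le(\Sigma-\lambda)^++\sqrt{\mu_{\min}\lambda},\qquad
\gamma\EE[Q]\le(\lambda-\Sigma)^++\sqrt{\gamma\lambda}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
The sum $\Sigma'$ has mean at least $\lambda-\mu_{\max}$ and variance at most $Bn\mu_{\max}^2$. By Chebyshev's inequality, $\PP(\Sigma'\ge\lambda-b\sqrt\lambda)\ge1/2$ for a suitable constant $b$. On this event part 4 of Lemma~\ref{lem:fixed} applies, whatever the rate of server 1. It gives $\EE[I]\ge\delta\sqrt n$ and, together with part 3, $p(\mu)\ge\delta/n$ for all $\mu$.

Since $\EE[\Sigma]\ge\lambda$, we have $\EE[(\lambda-\Sigma)^+]\le\operatorname{Var}(\Sigma)^{1/2}$, and \eqref{eq:solved} gives $\gamma\EE[Q]\le C\sqrt n$. Averaging part 1 of Lemma~\ref{lem:fixed} over the rates and using symmetry,
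\begin{equation}\label{eq:conservation}
N\int\mu\,p(\mu)\,F(d\mu)=s+\gamma\EE[Q].
\end{equation}
The left side is at least $\mu_{\min}N\int p\,dF=\mu_{\min}\EE[I]$. As $N\ge\lambda/\mu_{\max}$, the two remaining bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Suppose first that $D_\alpha<\infty$. For $h>0$ put
\[
\varpi(h)=\limsup_{x\downarrow0}\,[u(e^hx)-u(x)]\in[0,D_\alpha].
\]
Subtracting \eqref{eq:budget} at $x$ from \eqref{eq:budget} at $e^hx$ shows that $\varpi(h)=\varpi((1-\alpha)h)$. By concavity,
\[
u(e^hx)-u(x)\le2(e^h-1)\,[u(x)-u(x/2)],
\]
so $\varpi(h)\le2(e^h-1)D_\alpha$. Iterating the identity and applying this bound gives $\varpi\equiv0$, which proves the claim.

Now suppose that $D_\alpha=\infty$. Choose $\Lambda\ge b'$ with $b'\Lambda^{-\alpha}\le b$, and put $t=b'/\Lambda\le1$. Since $u'(ty)\ge u'(y)$ for all $y$,
\[
u(bx^{1-\alpha})-u(b'x)\ge u\big(t(\Lambda x)^{1-\alpha}\big)-u(t\Lambda x)\ge t\big[u\big((\Lambda x)^{1-\alpha}\big)-u(\Lambda x)\big]\to\infty.\qedhere
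\]
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:ranking}}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
States with $Q>0$ are connected to the others only through the state in which all servers are busy and $Q=0$. The stationary law restricted to $\{Q=0\}$ therefore solves the balance equations of the loss system. This proves part 1. If $\chi$ is the probability that all servers are busy in the loss system, then \eqref{eq:cuts} also gives
\begin{equation}\label{eq:Qzero}
\frac1{\PP(Q=0)}=1+\chi\sum_{i\ge1}\prod_{j=1}^i\frac{\lambda}{\Sigma+j\gamma}.
\end{equation}

Construct the stationary loss system from the arrival process and independent Poisson processes of potential service completions, one for each server. The servers that precede $k$ evolve autonomously. Call an arrival who finds all of them busy an overflow, and let $T_k$ be the time from the last overflow to time 0. Server $k$ is busy just after each overflow, is idle just after each of her potential completions, and changes state at no other time. She is therefore idle at time 0 exactly when she has a potential completion in $(-T_k,0]$. This proves part 2.

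The loss system is a finite irreducible chain, so $\phi_k$ and $\chi$ are continuous in $\vec\mu$. Continuity of $\EE[I_k]$ follows from part 1 and \eqref{eq:Qzero}. Raising $\mu_k$ amounts to adding potential completions. An inclusion $S\subset S'$ between two idle sets is preserved by common completions and by extra completions in the second system. It is preserved by arrivals too, because the first element of $S'$ is either the first element of $S$ or lies outside $S$. Thus $\chi$ is nonincreasing in $\mu_k$. By \eqref{eq:Qzero}, $\PP(Q=0)$ is nondecreasing in $\mu_k$, and by part 2 so is $\phi_k$.
\end{proof}

Let $\omega$ denote the rates and scores of servers $2,\dots,N$. Let $\phi(\mu,x,\omega)$ be the idle probability of server 1 in the loss system when she has rate $\mu$ and score $x$. By part 2 of Lemma~\ref{lem:order}, $\phi$ is nondecreasing in $\mu$ and $\phi/\mu$ is nonincreasing in $\mu$. With $r=\mu_{\max}/\mu_{\min}$, this gives
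\begin{equation}\label{eq:compare}
\phi(\mu,x,\omega)\le r\,\phi(\nu,x,\omega)\qquad\text{for all }\mu,\nu\in\SSS.
\end{equation}
This inequality lets us pass from a typical server to one who deviates.

\begin{proof}[Proof of Proposition~\ref{prop:ranking}]
Let all $N$ pairs $(\tilde\mu_k,Z_k)$ be i.i.d.\ with law $F(d\nu)G_\nu(dx)$. Put
\[
y=\bar G(z),\qquad A=\{k:Z_k\le z\},\qquad\Sigma_A=\sum_{k\in A}\tilde\mu_k,\qquad L_A=\sum_{k\in A}\phi_k.
\]
We have $\EE[\Sigma_A]\le\lambda+s-N\mu_{\min}y$ and $s\le CN\epsilon$. If $K$ is large, $y\ge K\epsilon$ therefore implies
\[
d:=\lambda-\EE[\Sigma_A]\ge N\mu_{\min}y/2.
\]
In the loss system, the servers in $A$ form a loss system of their own with arrival rate $\lambda$. Writing $W=\Sigma_A-\EE[\Sigma_A]$, part 2 of Lemma~\ref{lem:fixed} gives
\[
d\,L_A\le\lambda+WL_A-\mu_{\min}L_A^2\le\lambda+\frac{W^2}{4\mu_{\min}}.
\]
Since $\EE[W^2]\le N\mu_{\max}^2$ and $\lambda\le N\mu_{\max}$, we obtain $\EE[L_A]\le C_0/y$, with $C_0$ independent of $K$. By part 1 of Lemma~\ref{lem:order}, \eqref{eq:compare} and exchangeability,
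\[
\int_0^z\Pi(x,\mu)\,G(dx)\le r\,\EE\big[\phi(\tilde\mu_1,Z_1,\omega)\II(Z_1\le z)\big]=\frac{r\,\EE[L_A]}N\le\frac{rC_0}{Ny}.
\]
This is the first bound in \eqref{eq:key}.

The first parts of Lemmas~\ref{lem:fixed} and~\ref{lem:order} give
\begin{equation}\label{eq:lossflow}
\sum_k\tilde\mu_k\phi_k\ge\Sigma-\lambda.
\end{equation}
Since $\EE[(\Sigma-\lambda)^+]\ge s$, it follows that
\[
\EE\Big[\II(\Sigma\ge\lambda)\sum_{k\notin A}\phi_k\Big]\ge\frac s{\mu_{\max}}-\frac{C_0}y\ge\frac s{2\mu_{\max}}.
\]
The last step holds for large $K$, because $s\ge\delta n^\alpha$ and $1/y\le n^{1-\alpha}/K\le n^\alpha/K$.

The event $E=\{\Sigma'\ge\lambda-\mu_{\max}\}$ contains $\{\Sigma\ge\lambda\}$ and depends only on $\omega$. On $E$, part 4 of Lemma~\ref{lem:fixed} shows that the queue is empty with probability at least $\delta$, whatever the rate and score of server 1. Using part 1 of Lemma~\ref{lem:order}, \eqref{eq:compare} and exchangeability again,
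\[
\int_z^\infty\Pi(x,\mu)\,G(dx)\ge\frac\delta r\,\EE\big[\II(E)\,\II(Z_1>z)\,\phi(\tilde\mu_1,Z_1,\omega)\big]\ge\frac{\delta s}{2r\mu_{\max}N}\ge\delta_1\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Continuity of $p$ follows from part 3 of Lemma~\ref{lem:order} and dominated convergence. Put $\sigma=1/(1-\alpha)$, so that $\sigma\ge2$, $\sigma>\rho$ and $\epsilon^\sigma=1/n$.

The law $G$ is a mixture of exponential laws with rates in $[1,\rho]$. Its density $g$ therefore satisfies $\bar G\le g\le\rho\bar G$, and
\[
e^{-\rho t}\le\bar G(z+t)/\bar G(z)\le e^{-t}\qquad\text{for }z,t\ge0.
\]
For large $n$, define $z_0>0$ by $\bar G(z_0)=K\epsilon$. Then $e^{-z_0}\le(K\epsilon)^{1/\rho}$. Fix $\mu$ and abbreviate $\Pi(x)=\Pi(x,\mu)$.

We first bound $\Pi$ below $z_0$. For $0\le t\le z_0$, let $y=\bar G(z_0-t)$, so that $K\epsilon e^t\le y\le1$. Since $g\ge y$ on $[0,z_0-t]$, the first bound in \eqref{eq:key} gives
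\[
\int_0^{z_0-t}\Pi(x)\,dx\le\frac{C_1}{ny^2}\le C_1\Big(\frac\epsilon y\Big)^\sigma\le C_1e^{-\sigma t}.
\]
Splitting $[0,z_0]$ at the points $z_0-j$, $j=0,1,\dots$, we obtain
\begin{equation}\label{eq:left}
\int_0^{z_0}(1+z_0-x)\,e^{\rho(z_0-x)}\,\Pi(x)\,dx\le C_1\sum_{j\ge0}(j+2)e^{\rho(j+1)-\sigma j}\le C.
\end{equation}

Next, fix $t_1$ with $Ke^{-t_1}=\delta_1/2$. Since $\Pi\le1$ and $\bar G(z_0+t_1)\le\delta_1\epsilon/2$, the second bound in \eqref{eq:key} gives $\int_{z_0}^{z_0+t_1}\Pi\,dG\ge\delta_1\epsilon/2$. On this interval $g\le\rho K\epsilon$, so
\begin{equation}\label{eq:right}
\int_{z_0}^{z_0+t_1}\Pi(x)\,dx\ge\frac{\delta_1}{2\rho K}.
\end{equation}

Define $H(\vartheta)=\int_0^\infty\Pi(x)\vartheta e^{-\vartheta x}dx$, so that $p(\mu)=H(\theta(\mu))$. By \eqref{eq:left}, \eqref{eq:right} and $\Pi\le1$,
\begin{equation}\label{eq:H}
\delta e^{-\vartheta z_0}\le H(\vartheta)\le Ce^{-\vartheta z_0}\qquad\text{for }1\le\vartheta\le\rho.
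\end{equation}
This proves the upper bound on $p$. Differentiating under the integral sign,
\begin{align*}
-\vartheta H'(\vartheta)&=\int_0^\infty(\vartheta x-1)\,\Pi(x)\,\vartheta e^{-\vartheta x}dx\\
&\ge(\vartheta z_0-1)H(\vartheta)-\vartheta^2\int_0^{z_0}(z_0-x)\,\Pi(x)\,e^{-\vartheta x}dx\\
&\ge(\vartheta z_0-1)H(\vartheta)-Ce^{-\vartheta z_0}
\ \ge\ H(\vartheta)\Big(\log\frac1{H(\vartheta)}-C\Big).
\end{align*}
The last line uses \eqref{eq:left} and then the lower bound in \eqref{eq:H}.

Finally, $\Pi(x,\cdot)$ is nondecreasing by Lemma~\ref{lem:order}, so $p(\mu+h)\ge H(\theta(\mu+h))$ for $h>0$. Hence $\partial_+p(\mu)\ge\theta'(\mu)H'(\theta(\mu))$, and the result follows.
\end{proof}

For the $q$-lottery, put $\bar q=\int q\,dF$, $R_q(\mu)=\int_0^1\Pi(x,\mu)dx$ and $P_q(\mu)=\int_1^2\Pi(x,\mu)dx$. Then
\begin{equation}\label{eq:lottery}
p=R_q+q\,(P_q-R_q).
\end{equation}
Fix $n$, $N$ and $F$. The functions $P_q$ and $R_q$ depend on $q$ only through the scores of the other servers. Coupling these scores shows that $q\mapsto P_q$ and $q\mapsto R_q$ are $N$-Lipschitz in the supremum norm.

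For each of the finitely many orders, the idleness of server 1 is uniformly continuous on $\SSS^N$. Since $P_q$ and $R_q$ are averages of such functions, they form a bounded equicontinuous family as $q$ varies. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{eq:compact}
q\mapsto(P_q,R_q,\bar q)\ \text{ is continuous and has relatively compact range.}
\end{equation}
We apply Schauder's theorem in the Banach space of bounded Borel functions on $\SSS$ with the supremum norm. It states that a continuous map from a nonempty closed convex set to itself, with relatively compact range, has a fixed point.

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We may assume $-D\le w\le0$. If $D>0$, then $D_\alpha>0$ and hence $u(0+)=-\infty$. In either case we may define, for $K\epsilon\le y\le1/2$, the target
\[
\tau_y(\mu)=u^{-1}\Big(u\Big(\frac{\delta_1\epsilon}{2y}\Big)+w(\mu)\Big).
\]
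We claim that for large $n$, uniformly in $y$ and $w$,
\begin{equation}\label{eq:sandwich}
\frac{2C_1}{ny}\le\tau_y\le\frac{\delta_1\epsilon}{2y}.
\end{equation}
The upper bound is clear. If $D=0$, the lower bound follows from $n\epsilon\to\infty$. If $D>0$, put $x=1/(ny)\le n^{-\alpha}$ and note that $\epsilon/y\ge x^{1-\alpha}$. By Lemma~\ref{lem:budget}, for large $n$,
\[
u\Big(\frac{\delta_1\epsilon}{2y}\Big)-u\Big(\frac{2C_1}{ny}\Big)\ge u\Big(\frac{\delta_1x^{1-\alpha}}2\Big)-u(2C_1x)>D.
\]
This proves \eqref{eq:sandwich}.

Let $\cQ=\{q:0\le q\le1/2,\ \bar q\ge K\epsilon\}$, and take $n$ so large that $2K\epsilon\le1/2$. For $q\in\cQ$, \eqref{eq:key} with $z=1$ gives $R_q\le2C_1/(n\bar q)$ and $P_q\ge\delta_1\epsilon/\bar q$. By \eqref{eq:sandwich}, $R_q\le\tau_{\bar q}\le P_q/2$. Hence
\[
f_q:=\frac{\tau_{\bar q}-R_q}{P_q-R_q}
\]
takes values in $[0,1/2]$, and its denominator is at least $\delta_1\epsilon$. With $\bar f_q=\int f_q\,dF$, define
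\[
\Psi(q)=\max\{f_q,\ 2K\epsilon-\bar f_q\}.
\]
The mean of $\Psi(q)$ is at least $\max\{\bar f_q,2K\epsilon-\bar f_q\}\ge K\epsilon$, so $\Psi$ maps $\cQ$ to itself. Moreover, $\Psi(q)$ is a continuous function of $(P_q,R_q,\bar q)$ on the closure of the set of these triples. By \eqref{eq:compact}, $\Psi$ has a fixed point $q$.

Suppose that $\bar f_q<2K\epsilon$. Then $\bar q\le\bar f_q+(2K\epsilon-\bar f_q)=2K\epsilon$, and so
\[
\tau_{\bar q}\ge u^{-1}\big(u(\delta_1/(4K))-D\big)=:\delta_2>0.
\]
This gives $f_q\ge\tau_{\bar q}-R_q\ge\delta_2-2C_1n^{-\alpha}>2K\epsilon$ for large $n$, a contradiction. Thus $\bar f_q\ge2K\epsilon$ and $q=f_q$. By \eqref{eq:lottery}, $p=\tau_{\bar q}$, so $u\circ p-w$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact1}]
Let
\[
\cQ=\Big\{q:\ 0\le q\le1,\ \int\mu(1-q(\mu))F(d\mu)=\lambda/N\Big\}.
\]
Since $\lambda/N\to v\in(0,\bar\mu_F)$, for large $n$ this set contains a constant function, and $\delta\le\bar q\le1-\delta$ on it. We first show that $R_q\to0$ and $P_q\to1$, uniformly in $q\in\cQ$ and $\mu\in\SSS$.

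Use the notation of the proof of Proposition~\ref{prop:ranking} with $z=1$. Now $\EE[\Sigma_A]=\lambda$, so the first bound in \eqref{eq:solved}, applied to the loss system $A$, gives $\EE[L_A]\le C\sqrt n$. By \eqref{eq:compare},
\[
R_q\le\frac{r\,\EE[L_A]}{N(1-\bar q)}\le Cn^{-1/2}.
\]
By \eqref{eq:lossflow}, $\sum_{k\notin A}\tilde\mu_k(1-\phi_k)\le\lambda-\Sigma_A+\mu_{\max}L_A$. Taking expectations and using the monotonicity of $\phi$ in the rate,
\[
\EE\big[1-\phi(\mu_{\max},Z_1,\omega)\,\big|\,Z_1>1\big]\le Cn^{-1/2}.
\]
Since $e^{-\mu T_1}\le(e^{-\mu_{\max}T_1})^{1/r}$, part 2 of Lemma~\ref{lem:order} and Jensen's inequality give
\[
\EE\big[1-\phi(\mu,Z_1,\omega)\,\big|\,Z_1>1\big]\le Cn^{-1/(2r)}\qquad\text{for all }\mu\in\SSS.
\]
By Chebyshev's inequality, $\Sigma'\ge\lambda+\delta n$ with probability at least $1-C/n$. On this event the probability of a nonempty queue is at most $C/n$, by part 5 of Lemma~\ref{lem:fixed}. Part 1 of Lemma~\ref{lem:order} now yields $1-P_q\le Cn^{-1/(2r)}$.

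Fix $t_0>0$ so small that the functions $p^*_t=u^{-1}(u\circ p^*+t)$, $|t|\le t_0$, are defined and take values in a common compact subset of $(0,1)$. Put
\[
f_{q,t}=\frac{p_t^*-R_q}{P_q-R_q}.
\]
As $n\to\infty$, $f_{q,t}-p^*_t\to0$ uniformly in $q\in\cQ$, $t$ and $\mu$. In particular $0\le f_{q,t}\le1$ for large $n$.

The map $t\mapsto\int\mu(1-f_{q,t}(\mu))F(d\mu)$ is continuous and strictly decreasing. For large $n$ it exceeds $\lambda/N$ at $-t_0$ and is below $\lambda/N$ at $t_0$, by margins that do not depend on $q$. So there is a unique $t(q)$ with $f_{q,t(q)}\in\cQ$. It is a continuous function of $(P_q,R_q)$ on the closure of the set of these pairs. By \eqref{eq:compact}, the map $q\mapsto f_{q,t(q)}$ has a fixed point, and there \eqref{eq:lottery} gives $p=p^*_{t(q)}$.
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:strategic}}

The largest maximizer $\tilde\mu^w$ is a Borel function of the type. Indeed, $\tilde\mu^w\ge y$ exactly when $y\le\tilde m$ and the maxima of $w-\tilde ac$ over $[\max\{y,\tilde\ell\},\tilde m]$ and over $[\tilde\ell,\tilde m]$ agree, and both maxima are u.s.c.\ in the type.

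An arbitrary policy need not produce a u.s.c.\ reward. The next lemma removes this difficulty and also yields the continuity of $M$.

\begin{lemma}\label{lem:dilate}
There is a constant $C_2$ with the following property. For every bounded $w:\SSS\to\RR$ and every $\zeta>1$, there is a u.s.c.\ $\hat w$ with $\osc\hat w\le\zeta^{-1}\osc w$ such that, for every type,
\[
\mu\text{ maximizes }w-\tilde ac\text{ on }[\tilde\ell,\tilde m]\quad\Longrightarrow\quad\mu\le\tilde\mu^{\hat w}+C_2(\zeta-1).
\]
\end{lemma}

\begin{proof}
We may assume $\inf w=0$. Let $\psi(\mu)=1+c(\mu)-c(\mu_{\min})$. Define $f=w\circ\psi^{-1}$ on $\psi(\SSS)$ and $f=0$ on the rest of $[1,\infty)$. Let $\hat f$ be the u.s.c.\ envelope of $f$, and put $\hat w(\mu)=\zeta^{-1}\hat f(\zeta\psi(\mu))$. Then $x^*=\zeta\psi(\tilde\mu^{\hat w})$ is the largest maximizer of $\hat f(x)-\tilde ax$ on $[\zeta\psi(\tilde\ell),\zeta\psi(\tilde m)]$.

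Let $\mu$ be as in the statement, and suppose that $x^*<\psi(\mu)$. Then
\[
\psi(\tilde\ell)<\zeta\psi(\tilde\ell)\le x^*<\psi(\mu)\le\psi(\tilde m),
\]
so $x^*$ is interior to $[\psi(\tilde\ell),\psi(\tilde m)]$. Comparing $\psi(\mu)$ with the points near $x^*$ gives
\[
\hat f(x^*)-\tilde ax^*\le f(\psi(\mu))-\tilde a\psi(\mu)\le\hat f(\psi(\mu))-\tilde a\psi(\mu).
\]
Thus $\psi(\mu)$ is a larger maximizer in $[\zeta\psi(\tilde\ell),\zeta\psi(\tilde m)]$, a contradiction. Hence $\psi(\mu)\le\zeta\psi(\tilde\mu^{\hat w})$, and the claim holds with $C_2=\psi(\mu_{\max})/c_{\min}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
Monotonicity is clear. Lemma~\ref{lem:dilate} gives $M(D)\le M(D/\zeta)+C_2(\zeta-1)$ for all $\zeta>1$, so $M$ is continuous on $(0,\infty)$. If $\osc w\le D$, comparison with the rate $\tilde\ell$ gives
\begin{equation}\label{eq:IR}
\tilde a\big(c(\tilde\mu^w)-c(\tilde\ell)\big)\le D.
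\end{equation}
Hence $\EE[\tilde\ell]\le M(D)\le\EE[\tilde\ell]+D/(a_{\min}c_{\min})$, which gives the value and the continuity at $0$. The function $w=a_{\max}c$ has oscillation $D^*$ and $\tilde\mu^w=\tilde m$, so $M(D^*)=\bar m$.

Finally, \eqref{eq:IR} implies
\[
\bar m-M(D)\ge\frac{\EE\big[\big(c(\tilde m)-c(\tilde\ell)-D/\tilde a\big)^+\big]}{\max_\SSS c'}.
\]
Under Assumption~\ref{asm:tight}, the right side is positive for $D<D^*$.
\end{proof}

The following lemma is the converse used in all three theorems. Its proof applies equally along subsequences.

\begin{lemma}\label{lem:converse}
Let $1/2\le\alpha<1$ and $0\le D<\infty$. Suppose that
\[
\limsup_{n\to\infty}\big[u(bn^{\alpha-1})-u(1/(bn))\big]\le D\qquad\text{for every }b\ge1.
\]
Then feasible triples $(N^n,\pi^n,F^n)$ with spare capacity $O(n^\alpha)$ satisfy $\limsup_n\bar\mu_{F^n}\le M(D)$.
\end{lemma}

\begin{proof}
We have $N^n=O(n)$, so Proposition~\ref{prop:universal} gives $p^n\ge\delta/n$ and $\int p^ndF^n\le Cn^{\alpha-1}$. Fix $\eta>0$ and $b\ge\max\{1,1/\delta\}$, and put
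\[
w_n=u\big(\min\{p^n,bn^{\alpha-1}\}\big).
\]
For large $n$, $\osc w_n\le D+\eta$.

Let $\tilde\mu$ be a best response to $u\circ p^n$ with law $F^n$. By Markov's inequality, $p^n(\tilde\mu)\le bn^{\alpha-1}$ with probability at least $1-C/b$. On this event $\tilde\mu$ also maximizes $w_n-\tilde ac$, because $w_n\le u\circ p^n$ with equality at $\tilde\mu$. Lemma~\ref{lem:dilate}, with $\zeta\downarrow1$, gives
\[
\bar\mu_{F^n}\le M(D+\eta)+\mu_{\max}C/b.
\]
Let $n\to\infty$, then $b\to\infty$ and $\eta\downarrow0$, and use the continuity of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 1, $\theta$ takes values in $[1,\rho]$ with $\rho=e^{D^*/\kappa}<1/(1-\alpha)$, and $-\theta'/\theta=a_{\max}c'/\kappa$. By Proposition~\ref{prop:exp},
\[
\partial_+(u\circ p)(\mu)\ge\frac{a_{\max}c'(\mu)}\kappa\,p(\mu)\,u'(p(\mu))\Big(\log\frac1{p(\mu)}-C\Big),
\]
and $p\to0$ uniformly in $\mu$ and $F$. By hypothesis, $xu'(x)(\log(1/x)-C)>\kappa$ for all small $x$. For large $n$, therefore, $\partial_+(u\circ p-ac)>0$ on $[\mu_{\min},\mu_{\max})$ for every $a\le a_{\max}$ and every $F$.

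A continuous function with positive lower right Dini derivative is strictly increasing. So $\tilde m$ is the only best response, whatever $F$ is, and $F_m$ is the unique equilibrium. The cost estimate follows from \eqref{eq:staff} and Proposition~\ref{prop:universal}.

For part 2, choose $0<\kappa<\kappa_\alpha$ such that $u'(x)\le\kappa/(x\log(1/x))$ for small $x$. For each $b\ge1$ and large $n$,
\[
u(bn^{\alpha-1})-u(1/(bn))\le\kappa\log\frac{\log(bn)}{\log(n^{1-\alpha}/b)}\longrightarrow\kappa\log\frac1{1-\alpha}=:D<D^*.
\]
By Lemmas~\ref{lem:converse} and~\ref{lem:M}, the claim holds with $\eta=\bar m-M(D)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $D=0$ or $0<D<D_\alpha$. Take a u.s.c.\ $w$ with $\osc w\le D$, and let $F$ be the law of $\tilde\mu^w$. For large $n$, Proposition~\ref{prop:exact} provides a lottery with $N=N^n_\alpha(F)$ under which $u\circ p-w$ is constant. Then $\tilde\mu^w$ is a best response to $u\circ p$, so $F$ is an equilibrium.

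Hence $\liminf_n\bar\mu^{*,n}\ge M(D)$ for every such $D$, and Lemma~\ref{lem:M} gives $\liminf_n\bar\mu^{*,n}\ge M(D_\alpha)$. The matching upper bound is trivial if $D_\alpha=\infty$, and otherwise follows from Lemmas~\ref{lem:budget} and~\ref{lem:converse}. The last assertion follows from Lemma~\ref{lem:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
\emph{Part 1.} For the lower bound it suffices to consider feasible triples with $N\le\lambda/V$. By the definition of $V$, \eqref{eq:conservation} and Proposition~\ref{prop:universal},
\[
NV\ge N\int\mu(1-p(\mu))F(d\mu)=\lambda-\gamma\EE[Q]\ge\lambda-C\sqrt n.
\]
Thus $\liminf_nC^{*,n}/\lambda^n\ge c_S/V$.

For the upper bound, we first show that the supremum in \eqref{eq:V} can be approached by functions with values in compact subsets of $(0,1)$. If $u(0+)=-\infty$, take $p^*=u^{-1}(a_{\max}c-t)$ and $\tilde\mu=\tilde m$, and let $t\to\infty$. The objective tends to $\bar m$, which also shows that $V=\bar m$ in this case.

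If $u(0):=u(0+)$ is finite, take any pair $(p,\tilde\mu)$ in \eqref{eq:V} and $\eta\in(0,1)$. By Lusin's theorem there is a compact $\mathbb K\subset\SSS$ with $\PP(\tilde\mu\notin\mathbb K)\le\eta$ such that the restriction of $p$ to $\mathbb K$ is continuous. Put $\hat p=\min\{p,1-\eta\}$ on $\mathbb K$ and $\hat p=0$ elsewhere. Then $u\circ\hat p$ is bounded and u.s.c., and $\hat p\le p$.

A best response to $u\circ\hat p$ is obtained by keeping $\tilde\mu$ on the event $\{\tilde\mu\in\mathbb K,\ p(\tilde\mu)\le1-\eta\}$ and using $\tilde\mu^{u\circ\hat p}$ elsewhere. The complement of this event contributed at most $2\eta\mu_{\max}$ to the original objective, so at most this much is lost. For small $t>0$, the function $p^*=u^{-1}(u\circ\hat p+t)$ takes values in a compact subset of $(0,1)$ and has the same best responses. It converges uniformly to $\hat p$ as $t\downarrow0$. This proves the claim.

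Now take such a $p^*$ and a best response with law $F$ and objective value $v$. For large $n$, Proposition~\ref{prop:exact1} makes $F$ an equilibrium with $N=\lceil\lambda/v\rceil$. The triple is feasible because $v\le\bar\mu_F$, and by Proposition~\ref{prop:universal} it costs $c_S\lambda/v+O(\sqrt n)$. Letting $v\to V$ completes the proof of part 1.

\emph{Part 2.} By part 1, $\Gamma^n=o(n)$ if and only if $V=\bar m$. We have shown that $u(0+)=-\infty$ implies $V=\bar m$. If $u(0+)$ is finite, every pair in \eqref{eq:V} satisfies
\[
u(p(\tilde\mu))-u(0+)\ge\tilde a\big(c(\tilde\mu)-c(\tilde\ell)\big).
\]
Suppose that $V=\bar m$. Along a maximizing sequence, $\tilde m-\tilde\mu\to0$ and $p(\tilde\mu)\to0$ in probability. The inequality then forces $\tilde m=\tilde\ell$ almost surely, contrary to Assumption~\ref{asm:tight}.

\emph{Part 3.} If $1/2\le\alpha<1$ and $\kappa>\kappa_\alpha$, Theorem~\ref{thm:main} gives $\Gamma^n=O(n^\alpha)$. This applies to every $\alpha\in(\alpha^*,1)$, and to $\alpha=1/2$ when $\kappa>D^*/\log2$. In all cases $\Gamma^n=O(n)$ by part 1. This proves the upper bounds.

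For the lower bounds, part 1 allows us to restrict attention to $N\le Bn$ for a fixed $B$. Since $\bar\mu_F\le\bar m$, every feasible triple satisfies
\begin{equation}\label{eq:gap}
C_O^n-c_S\lambda/\bar m\ge c_Ss/\bar m+c_Q\EE[Q].
\end{equation}
Proposition~\ref{prop:universal} gives $s+\gamma\EE[Q]\ge\delta\sqrt n$, so $\Gamma^n\ge\delta\sqrt n$.

Finally, let $1/2\le\alpha<\alpha^*$, so that $D_\alpha=\kappa\log(1/(1-\alpha))<D^*$. Suppose that $\Gamma^n<n^\alpha$ along a subsequence. Along it there are feasible triples with $N\le\lambda/\bar m+n^\alpha/c_S$ and, by \eqref{eq:gap}, $s=O(n^\alpha)$. They satisfy $\bar\mu_F\ge\lambda/N\ge\bar m-o(1)$. But Lemmas~\ref{lem:budget}, \ref{lem:converse} and~\ref{lem:M} give $\limsup\bar\mu_F\le M(D_\alpha)<\bar m$, a contradiction. Hence $\Gamma^n\ge n^\alpha$ for large $n$.
\end{proof}

\end{document}
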